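# Space-time from every quantum energetic causal set

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the quantum energetic causal sets of Cortês and Smolin, space-time appears through stationary phase equations that often have no solution, and whose solutions are not known to govern the probabilities. We give Lorentz-invariant event amplitudes that remove both limitations in every dimension $d\ge3$. Each causal link is carried by a pair of massless particles. Every finite connected causal set, with any admissible external momenta, then has exactly one stationary embedding, and this embedding preserves the causal order. We determine all phase functions of the pair mass with this property. For the scale-invariant one, we prove that the stationary embedding governs the Born probabilities, also in weighted sums over causal sets. For exponential wave packets we find the probabilities exactly. With $N$ events, $L$ links and coupling $\lambda$, the mean squared relative error of a link, capped at one, lies between $1/4$ and $5$ times $d(N-1)/(\lambda L)$. Classical space-time therefore emerges at fixed coupling when there are many links per event.

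## 1 Introduction

A theory in which space-time is not fundamental has to explain why its histories can be placed in a space-time. Energetic causal sets [1, 2] offer an economical mechanism. Events exchange energy-momentum along causal links, and the Lagrange multipliers $Z_I$ that enforce conservation become coordinates of the events. At a stationary point of the phase, a link $e$ carrying momentum $p_e$ from event $K$ to event $I$ satisfies

$$Z_I-Z_K=\mathcal N_e\,p_e ,\tag{1}$$

where $\mathcal N_e$ is the multiplier of the mass-shell constraint.

Cortês and Smolin [1] point out two gaps in this mechanism. The equations (1) need not have a common solution, and a stationary point need not dominate the amplitude. In addition, nothing fixes the sign of $\mathcal N_e$, so an effect can be placed before its cause.

Here we close these gaps by a choice of dynamics. The derivation of (1) omits the variation of the event amplitudes with respect to the momenta. We keep that term, and let the amplitudes depend on the invariant masses of pairs of particles. We obtain three results.

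1. We give a necessary and sufficient condition on the phase for every causal set to have a unique, order-preserving stationary embedding for all admissible external momenta.

2. For the simplest such phase, the Born distribution of the coordinates converges to the one given by the stationary embedding. This holds for suitably weighted infinite sums over causal sets.

3. For exponential wave packets we bound the fluctuations from above and below without any approximation. The constants are independent of the causal set and of the momenta. As a consequence, sprinkled causal sets reproduce continuum Minkowski space-time with probability tending to one, at fixed coupling.

Solvability has remained the obstacle in later work on these models. The $1+1$ dimensional model of [2] is designed so that (1) always holds. Gomes, Cortês and Liddle [3] reach $2+1$ dimensions numerically by giving particles a finite cross-section, because exact solutions have measure zero. Disagreement between the fundamental and emergent orders is studied in [4]. Smolin has added momentum-dependent terms to the action [5] and extended the path integral to fields [6], where space-time again emerges only conditionally and semiclassically. For ordinary causal sets [7] there are reconstruction methods [8] and uniqueness theorems [9], which concern causal sets already known to embed.

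Several of our tools come from elsewhere. Equation (1) is the Landau equation in the space-time form of Coleman and Norton [10], whose geometry is studied in [11, 12]. The existence argument adapts the variational theory of nonlinear networks [13] to the light cone. In the logarithmic case its solution is the analytic centre of convex programming, and the correspondence between momenta and embeddings is the associated Legendre duality [14]. Our wave packets are built from relativistic coherent states [15], and a Born rule for event positions appears in [16]. The scaling argument of Section 3.4 is a finite form of equipartition. To our knowledge, the three results above are new.

Two points delimit their scope.

First, the mass of a link is variable, although every particle is exactly on shell. Section 3.1 shows that some departure from (1) with fixed masses is unavoidable.

Second, our probabilities are normalized within a chosen wave packet. Normalization over all outgoing states is postulated in [1] and is not established there or here.

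## 2 Basic principles

Momentum space is $\mathbb R^d$, $d\ge3$, with a flat metric of signature $(+,-,\dots,-)$. The open future cone is $V_+$, and $x\preceq y$ means $y-x\in\overline V_+$. Momenta are measured in a fixed unit. The model is specified as follows.

- An elementary process is a finite connected directed graph $C$ without directed cycles. It has $N\ge2$ events and $L$ links, and we call it a causal set. Links need not be irreducible relations.

- Each link $e$ carries two massless particles of positive energy, with momenta $k_e$ and $k'_e$ and no redshift. We write $p_e=k_e+k'_e$ and $m_e=\sqrt{p_e\cdot p_e}$.

- The amplitude of an event is a product over the links that arrive there:
$$\mathcal A_I=\prod_{e\to I}\kappa_d^{-1}\,m_e^{4-2d}\,e^{s f(m_e)},\qquad s=(1+i)\lambda,\quad \lambda\ge d.\tag{2}$$
Here $f$ is a real, continuously differentiable function on $(0,\infty)$, and the constant $\kappa_d>0$ is fixed below.

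- The amplitude $\mathcal A_C$ of the process is $\prod_I\mathcal A_I$, integrated over the internal momenta subject to the constraints. The total amplitude is a weighted sum over $C$.

Let $Q_I$ be the momentum that external particles carry away from event $I$, minus the momentum they bring in, so that $\sum_IQ_I=0$. An event without external particles has $Q_I=0$ and is called *closed*. The others are *open*. The conservation laws are

$$(\partial p)_I:=\sum_{e\text{ into }I}p_e-\sum_{e\text{ out of }I}p_e=Q_I .\tag{3}$$

For a link $e$ from $K$ to $I$, put $\Delta_eZ=Z_I-Z_K$. With $\langle Q,Z\rangle=\sum_IQ_I\cdot Z_I$, summation by parts gives

$$\langle\partial p,Z\rangle=\sum_ep_e\cdot\Delta_eZ .\tag{4}$$

We label the events so that event $1$ is open, and remove translations by setting $Z_1=0$.

Let $\Omega_Q$ be the set of solutions of (3) with every $p_e\in V_+$. We call $Q$ *admissible* if $\Omega_Q$ is not empty. Since $C$ is connected, $\partial$ maps onto the space $\sum_IQ_I=0$, so the admissible momenta form an open convex cone in that space.

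The set $\Omega_Q$ is convex, and it is bounded. To see the latter, sum (3) over the endpoint of a link $e$ and all events in its future. No link leaves this set of events, and $e$ enters it. In any fixed frame, therefore,

$$m_e\le p_e^0\le E(Q):=\sum_I\max(Q_I^0,0).\tag{5}$$

Finally, we define the probability of a set of coordinates. A wave packet is $\Phi(Q)=\chi(Q)\mathcal A(Q)$, where the filter $\chi\ge0$ selects the external momenta. The filter is real, so every phase comes from the dynamics. The *Born distribution* of the coordinates of the open events is the normalized density $|\Psi|^2$, where

$$\Psi(Z)=\int dQ\;e^{-i\langle Q,Z\rangle}\,\Phi(Q).\tag{6}$$

The integral runs over the momenta of the open events other than event $1$.

## 3 The emergence of space-time

### 3.1 The path integral and its stationary points

We first recall why (1) is so restrictive. The argument is of a kind familiar from the theory of Landau singularities [11].

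Suppose that each link is a single particle of fixed mass $m_e\ge0$ and positive energy, and that (1) holds with all $\mathcal N_e>0$. Any other future-directed momenta $p'_e$ with the same masses obey $p_e\cdot p'_e\ge m_e^2$. By (4),

$$\langle\partial p',Z\rangle-\langle\partial p,Z\rangle=\sum_e\mathcal N_e\,(p_e\cdot p'_e-m_e^2)\ge0 .$$

Thus $Q=\partial p$ lies on the boundary of the convex hull of the allowed external momenta. With fixed masses, order-preserving solutions exist only for a set of $Q$ of measure zero.

We now return to the amplitudes (2). They depend on a pair only through $p_e$, so the relative direction of the two particles can be integrated out exactly. Collinear pairs have measure zero. For $p\in V_+$, Lorentz invariance and scaling give

$$\int d^dk\,d^dk'\;\delta_+(k^2)\,\delta_+(k'^2)\,\delta^d(p-k-k')=\kappa_d\,m^{d-4},$$

where $\delta_+$ restricts to positive energy. This defines $\kappa_d$. After factoring out overall momentum conservation we have

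$$\mathcal A_C(Q)=\int_{V_+^L}\prod_e\frac{d^dp_e}{m_e^d}\;e^{sF(p)}\prod_{I=2}^N\delta^d\big((\partial p)_I-Q_I\big),\qquad F(p)=\sum_ef(m_e).\tag{7}$$

This vanishes unless $Q$ is admissible.

When the delta functions are exponentiated as in [1], the phase of the integrand is

$$S=\lambda F(p)-\langle\partial p-Q,Z\rangle .$$

Writing $Z=\lambda X$ and $\tau=f'$, its stationary points are the solutions of

$$p\in\Omega_Q,\qquad \Delta_eX=\tau(m_e)\,\frac{p_e}{m_e}.\tag{8}$$

This has the form (1), with each interval parallel to the momentum it carries. The masses are now free to adjust, and the proper time of a link is determined by its mass.

### 3.2 The emergence of a unique causal embedding

Call $X$ a *causal embedding* if $\Delta_eX\in V_+$ for every link. Such a map sends every causal relation to a future-directed timelike interval. It places no condition on unrelated events.

**Result 1.** *The following are equivalent.*

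*(a) For every causal set and every admissible $Q$, equations (8) have exactly one solution $(p,X)$, and $X$ is a causal embedding.*

*(b) The function $\tau$ is positive and strictly decreasing, and $\tau(m)\to\infty$ as $m\to0$.*

*If (b) holds and $\tau(m)\to0$ as $m\to\infty$, then $Q\mapsto X$ is a bijection from the admissible momenta onto the causal embeddings.*

Assume (b). The mass is a concave function on $\overline V_+$, by the reverse triangle inequality, and on $V_+$ that inequality is strict except for proportional vectors. The function $f$ is strictly increasing and strictly concave. Hence $F$ is strictly concave on $\Omega_Q$.

Extend $f$ by its limit $f(0)\in[-\infty,\infty)$. Then $F$ attains its maximum at some point $p$ of the compact closure of $\Omega_Q$. We show that no $m_e$ vanishes there. This is immediate if $f(0)=-\infty$. Otherwise, take $p'\in\Omega_Q$. For $0<t<1$, concavity of the mass gives

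$$F\big((1-t)p+tp'\big)-F(p)\ge\sum_e\Big[f\big((1-t)m_e+tm'_e\big)-f(m_e)\Big].$$

Terms with $m_e>0$ are $O(t)$. A term with $m_e=0$ is at least $tm'_e\,\tau(tm'_e)$, and its ratio to $t$ tends to $+\infty$ as $t\to0$. Such a term would contradict maximality. So $p\in\Omega_Q$, and it is the only critical point of $F$ on $\Omega_Q$.

A point is critical exactly when the gradient $(\tau(m_e)p_e/m_e)_e$ annihilates the kernel of $\partial$. By (4), this says that the gradient equals $(\Delta_eX)_e$ for some $X$, which is (8). Connectedness and $X_1=0$ make $X$ unique, and $\tau>0$ makes it causal. This proves (a).

If also $\tau(m)\to0$ at infinity, then $\tau$ is a bijection of $(0,\infty)$. Given a causal embedding $X$, the second equation of (8) determines each $p_e\in V_+$ uniquely, and hence determines $Q=\partial p$. This proves the last assertion.

Now assume (a). We test it on three causal sets, using a fixed unit vector $v\in V_+$.

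A single link shows that $\tau>0$.

Next take the links $1\to2\to4$ and $1\to3\to4$, with events $2$ and $3$ closed. Suppose $\tau(\mu)=\tau(\mu')$ with $\mu\ne\mu'$, and let $Q_4=-Q_1=(\mu+\mu')v$. Sending $\mu v$ along one branch and $\mu'v$ along the other solves (8). So does dividing the momentum equally. This contradicts uniqueness. Hence $\tau$ is injective and, being continuous, strictly monotone.

Finally take the links $1\to3$, $1\to4$, $2\to3$ and $2\to4$, with the admissible momenta

$$Q_1=-av,\quad Q_2=-(3-a)v,\quad Q_3=v,\quad Q_4=2v,\qquad 0<a<1 .$$

Spatial inversion in the rest frame of $v$ maps solutions to solutions. By uniqueness, every $p_e$ is therefore parallel to $v$. The four masses are then $x$, $a-x$, $1-x$ and $2-a+x$, for some $0<x<a$. Computing $X_3-X_4$ through event $1$ and through event $2$ gives

$$\tau(x)-\tau(a-x)=\tau(1-x)-\tau(2-a+x).$$

If $\tau$ had a finite limit at zero, letting $a\to0$ would give $\tau(1)=\tau(2)$, which is impossible. The limit is therefore infinite and $\tau$ is decreasing. This proves (b).

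The condition has a direct meaning. A link that loses mass takes longer, and can take arbitrarily long. Momentum can therefore always be redistributed until all routes between two events agree on their separation.

From here on we take the scale-invariant choice

$$f(m)=\log m,\qquad\text{so that}\qquad \Delta_eZ=\lambda\,\frac{p_e}{m_e^2}.\tag{9}$$

It satisfies all the conditions of Result 1. We denote its embedding by $X_C(Q)$, and put $W_C(Q)=\max_{\Omega_Q}F$.

### 3.3 The emergence of space-time from the sum over causal sets

We next show that the stationary embedding controls the probabilities. Fix a set of at least two open events, and sum over causal sets containing them, with all other events closed:

$$\mathcal A(Q)=\sum_Cc_C\,\mathcal A_C(Q),\qquad c_C>0,\qquad \sum_Cc_C\,2^{dL(C)}<\infty .\tag{10}$$

The weights are independent of $\lambda$. The sum may run over one causal set, over all of them up to isomorphism, or over any family in between. Let $\mathcal U$ be the open set of $Q$ that have $E(Q)<1$ and are admissible for some member of the family. For a finite family the restriction on $E$ can be dropped.

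Let $g^2$ be any probability density on $\mathcal U$, with $g\ge0$. The real filter that produces this distribution of momenta gives the packet $\Phi=g\,\mathcal A/|\mathcal A|$. Where $\mathcal A=0$ we put $\Phi=g$.

**Result 2.** *As $\lambda\to\infty$, the Born distribution of $Z/\lambda$ converges weakly to the distribution of the coordinates $X_C(Q)$ of the open events. Here $Q$ has density $g^2$, and $C$ maximizes $W_C(Q)$ among the members for which $Q$ is admissible. A maximizer exists, and for almost every $Q$ all maximizers give the same coordinates.*

We begin with one causal set. Use as coordinates $\ell$ on $\Omega_Q$ the momenta of the links outside a spanning tree. These have $n=d(L-N+1)$ components, and (7) becomes

$$\mathcal A_C(Q)=\int_{\Omega_Q}d^n\ell\;e^{(s-d)F}.$$

In the rest frame of $p$, the second derivative of $-\log m$ in the direction $h$ is $\big((h^0)^2+|\mathbf h|^2\big)/m^2$. So the Hessian $B$ of $-F$ at the maximum $\ell^*$ is positive definite. By the implicit function theorem, $W_C$ is smooth on the admissible cone. Equations (8) and (4) give

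$$dW_C=\sum_e\Delta_eX_C\cdot dp_e=\langle dQ,X_C\rangle .\tag{11}$$

There is a constant $c>0$ such that $F-W_C\le-c|\ell-\ell^*|^2$ on all of $\Omega_Q$. Near $\ell^*$ this is Taylor's theorem. Further away it follows from concavity along rays and the boundedness of $\Omega_Q$. We may therefore substitute $\ell=\ell^*+y/\sqrt\lambda$ and use dominated convergence. The limit is a Gaussian integral, and

$$\mathcal A_C(Q)=\Big(\frac{2\pi}{s}\Big)^{n/2}\frac{e^{(s-d)W_C(Q)}}{\sqrt{\det B}}\,\big(1+o(1)\big).\tag{12}$$

We turn to the sum. When $E(Q)<1$, the bound (5) gives

$$W_C\le L\log E,\qquad |\mathcal A_C|\le2^{dL}E^{(\lambda-d)L}.$$

The causal sets with more than $L_0$ links thus contribute $O(E^{(\lambda-d)L_0})$ to (10). For large $L_0$, this is exponentially smaller than any given nonzero term. There are finitely many causal sets with at most $L_0$ links. Hence $W=\max_CW_C$ exists, and near each point of $\mathcal U$ only finitely many causal sets can attain it.

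By (12), the leading terms of (10) are the maximizers with the smallest value $n(Q)$ of $n$. They all have the same leading phase, so they cannot cancel. Put

$$G(Q)=g(Q)\,e^{-i\pi n(Q)/8},$$

and extend $G$ and $W$ by zero outside $\mathcal U$. Then $\Phi-Ge^{i\lambda W}\to0$ pointwise. The difference is bounded by $2g$, so it also tends to zero in $L^2$.

The boundaries of the admissible cones form a null set. Away from them, $W$ is locally a maximum of finitely many smooth functions, so it is differentiable almost everywhere in $\mathcal U$. At such a point, $W-W_C$ has a local minimum for each maximizer $C$. By (11), $dW=\langle dQ,X_C\rangle$ for all of them, so they give the same coordinates.

By Plancherel's theorem, the characteristic function of $Z/\lambda$ is

$$\mathbb E\,e^{i\langle k,Z\rangle/\lambda}=\int dQ\;\overline{\Phi(Q)}\,\Phi(Q+k/\lambda).$$

We replace $\Phi$ by $Ge^{i\lambda W}$, and then $G(Q+k/\lambda)$ by $G(Q)$. Both errors tend to zero, by the Cauchy–Schwarz inequality and the continuity of translations in $L^2$. What remains is

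$$\int dQ\;g^2\,e^{i\lambda[W(Q+k/\lambda)-W(Q)]}\;\longrightarrow\;\int dQ\;g^2\,e^{i\langle k,X_C(Q)\rangle},$$

by dominated convergence. Lévy's continuity theorem gives Result 2.

### 3.4 The emergence of space-time at fixed coupling

An asymptotic statement does not say how large $\lambda$ must be for a causal set of macroscopic size. We now answer this question.

Fix a causal set and let all its events be open, so that each has an observable position. Choose any admissible $\bar Q$, some of whose entries may vanish, and put $Z^*=\lambda X_C(\bar Q)$. We use the exponential packet

$$\Phi(Q)=e^{-\langle Q,Z^*\rangle}\mathcal A_C(Q).\tag{13}$$

This filter is determined by the momenta. By (12), the leading exponent of $|\Phi|$ is $\lambda W_C(Q)-\langle Q,Z^*\rangle$. By (11), no other real exponential filter makes that exponent stationary at $\bar Q$.

We measure the relative error of a link in a Lorentz-invariant way. Let $\epsilon_e(Z)$ be the least $\epsilon\ge0$ such that

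$$(1-\epsilon)\,\Delta_eZ^*\preceq\Delta_eZ\preceq(1+\epsilon)\,\Delta_eZ^*,\tag{14}$$

and define

$$R=\sum_e\min(\epsilon_e^2,1),\qquad D=d(N-1).$$

A link with $\epsilon_e<1$ is timelike and future-directed. So $R$ also bounds the number of links that violate the causal order.

**Result 3.** *For every causal set, every admissible $\bar Q$ and every $\lambda\ge d$, the Born distribution of (13) is normalizable and has its unique maximum at $Z^*$. It satisfies*

$$\frac{D}{4\lambda}\le\mathbb E\,R\le\frac{5D}{\lambda},\qquad\quad \operatorname{Prob}(R\ge r)\le2^{D/2}\,e^{-\lambda r/20}.\tag{15}$$

The derivation starts from Riesz's integral [17]. For $\operatorname{Re}s>d-2$ and $\operatorname{Re}w\in V_+$,

$$\int_{V_+}d^dp\;m^{s-d}e^{-p\cdot w}=\gamma(s)\,(w\cdot w)^{-s/2},$$

$$\gamma(s)=2^{s-1}\pi^{(d-2)/2}\,\Gamma\Big(\frac s2\Big)\,\Gamma\Big(\frac{s-d+2}2\Big)\ne0 .$$

The integral converges absolutely, and the power is continued from real $w$. Insert (7) and (13) into (6). By (4), the result factorizes over links:

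$$\Psi(Z)=\gamma(s)^L\prod_e(w_e\cdot w_e)^{-s/2},\qquad w_e=\Delta_eZ^*+i\,\Delta_eZ .\tag{16}$$

Evaluate each factor in the frame where $\Delta_eZ^*=(T_e,\mathbf 0)$. Write $u_e=\Delta_e(Z-Z^*)$ and

$$\eta_{e\pm}=\frac{u_e^0\pm|\mathbf u_e|}{T_e}.$$

Then

$$\epsilon_e=\max_\pm|\eta_{e\pm}|,\qquad w_e\cdot w_e=T_e^2\prod_\pm\big(1+i(1+\eta_{e\pm})\big).$$

Both factors in the product have positive real part, so their principal logarithms give the correct branch. For real $\xi$,

$$\operatorname{Re}\big[s\log(1+i\xi)\big]=\lambda\Big(\tfrac12\log(1+\xi^2)-\arctan\xi\Big).$$

The derivative of the last bracket is $(\xi-1)/(1+\xi^2)$. It follows that $|\Psi|^2$ is proportional to $e^{-H}$, where

$$H(Z)=\lambda\sum_e\sum_\pm U(\eta_{e\pm}),\qquad U(\eta)=\int_0^\eta\frac{t\,dt}{1+(1+t)^2}.\tag{17}$$

This formula is exact. Since $U$ is positive except at $\eta=0$, the density has its unique maximum at $Z^*$.

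To check normalizability, drop from $H$ the links outside a spanning tree and use the intervals along the tree as variables. With $\xi_\pm=1+\eta_\pm$, each tree link contributes at most a constant times

$$\int d\xi_+\,d\xi_-\;|\xi_+-\xi_-|^{d-2}\prod_\pm(1+\xi_\pm^2)^{-\lambda/2}.$$

This is finite for $\lambda>d-1$.

The function $H$ is not convex, but it increases along every ray from $Z^*$, and that is enough. For $\theta>0$ put $Z_\theta=Z^*+\theta(Z-Z^*)$. This map has Jacobian $\theta^D$, and it multiplies every $\eta_{e\pm}$ by $\theta$, whatever the frames of the links. Changing variables gives the identity

$$\mathbb E\;e^{H(Z)-H(Z_\theta)}=\theta^{-D}.\tag{18}$$

For $\theta\le1$ we have

$$U(\eta)-U(\theta\eta)=\int_\theta^1\frac{t\,\eta^2\,dt}{1+(1+t\eta)^2}\ge\frac{1-\theta^2}{2}\,\frac{\eta^2}{1+(1+|\eta|)^2}\ge\frac{1-\theta^2}{10}\,\min(\eta^2,1).$$

The last step uses $1+(1+|\eta|)^2\le5\max(\eta^2,1)$. Taking $\theta^2=1/2$ in (18) gives $\mathbb E\,e^{\lambda R/20}\le2^{D/2}$. Markov's inequality then gives the tail bound in (15).

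For the mean we use

$$\tfrac15\min(\eta^2,1)\le\eta\,U'(\eta)=\frac{\eta^2}{1+(1+\eta)^2}\le2\min(\eta^2,1).\tag{19}$$

The upper bound holds because the denominator is at least $1$ and $2[1+(1+\eta)^2]-\eta^2=(\eta+2)^2\ge0$. In particular $\eta U'(\eta)$ is bounded, so (18) can be differentiated under the expectation at $\theta=1$. This gives

$$\lambda\,\mathbb E\sum_e\sum_\pm\eta_{e\pm}U'(\eta_{e\pm})=D .$$

By (19), the double sum lies between $R/5$ and $4R$. This completes the proof of Result 3.

Dividing (15) by $L$ gives a sharp criterion. *Along any sequence of causal sets, momenta and couplings, the mean error per link $\mathbb E R/L$ tends to zero if and only if $\lambda L/N\to\infty$.* A large phase is one way to achieve this. A large number of links per event is another.

The separation of the events comes from the phase of the amplitudes. If $s$ is replaced by its real part and the filter is left unchanged, the modulus of (16) is greatest when all events sit at one point.

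### 3.5 The emergence of particles and of the continuum

Consider first a chain of closed events, each with one incoming and one outgoing link. Conservation makes $p$ constant along the chain. By (9), the stationary embedding places the events on a straight timelike line, at intervals $\lambda/m$ of proper time. A network of chains therefore describes free relativistic particles that meet at points and conserve momentum there.

This includes the massive classical processes of [1], up to the discreteness of proper time. Take a solution of (1) in which each $\mathcal N_em_e^2/\lambda$ is a positive integer, and replace the link $e$ by a chain with that many links. The subdivided process satisfies (9). By Result 1, it is the unique stationary point for its external momenta.

We next consider causal sets that fill a region. Take a causal diamond of unit height in Minkowski space-time. In its rest frame, write $\|u\|=\max(|u^0|,|\mathbf u|)$. Let $x_1$ be its past tip, and let $x_2,x_3,\dots$ be equidistributed in its interior. A random sprinkling has this property almost surely.

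Form $C_N$ by linking every timelike related pair among the first $N$ points. By Result 1, there is exactly one $\bar Q$ whose stationary embedding $Z^*$ equals $(x_I)$ up to translation. The causal set and these momenta determine the packet (13).

**Corollary.** *Fix $\lambda\ge d$ and $0<\delta<1$. There is a constant $\beta>0$ such that, for all large $N$, the following holds with Born probability at least*

$$1-2^{dN/2}\exp\big(-\lambda\beta\delta^3N^2/40\big).$$

*After a common translation of the $Z_I$, all but at most $\delta N$ events satisfy $\|Z_I-x_I\|\le\delta$.*

To see this, choose an interior point $y$ so close to the past tip that its future contains more than a fraction $1-\delta/2$ of the diamond. Its past contains a positive fraction, and we take $\beta>0$ smaller than that fraction. For large $N$, at least $\beta N$ points precede $y$ and at least $(1-\delta/2)N$ follow it. Each point of the first group is linked to each point of the second.

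If $\epsilon_e\le\delta$, then (14) says that both vectors $\delta\,\Delta_ex\pm u_e$ lie in $\overline V_+$. In the frame of the diamond, this gives $|u_e^0|\le\delta$ and

$$2|\mathbf u_e|\le|\delta\,\Delta_e\mathbf x+\mathbf u_e|+|\delta\,\Delta_e\mathbf x-\mathbf u_e|\le2\delta\,\Delta_ex^0\le2\delta .$$

Hence $\|u_e\|\le\delta$.

Suppose the conclusion fails. For each event $K$ of the first group, translate so that $Z_K=x_K$. More than $\delta N$ events are then displaced by more than $\delta$, and more than $\delta N/2$ of them belong to the second group. Their links to $K$ have $\epsilon_e>\delta$. Summing over $K$ gives $R\ge\beta\delta^3N^2/2$, and (15) proves the corollary.

As $N\to\infty$, the events therefore fill the diamond uniformly, with probability tending to one. Null-separated pairs of points have measure zero. So the fraction of pairs, related or unrelated, on which the emergent and fundamental orders disagree tends to zero in probability. The coupling stays fixed throughout.

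## 4 Conclusions

We have given a dynamics for quantum energetic causal sets in which the emergence of space-time is guaranteed. It uses massless particles, exact conservation laws and Lorentz-invariant event amplitudes, and it applies in $3+1$ dimensions.

Every causal set with admissible momenta has a unique stationary embedding, which preserves its order. For the logarithmic phase, this embedding governs the Born probabilities in the semiclassical limit. In exponential packets, the mean error per link is of order $N/(\lambda L)$ with universal constants. A densely linked causal set is thus classical even when each of its links, taken alone, would fluctuate strongly.

Several questions remain open.

- We have not shown that the weights in (10) can be chosen so that the total amplitude meets the normalization postulate of [1].

- The corollary recovers a continuum from a manifold-like causal set and its momenta. It does not show that such causal sets dominate the sum. Result 2 identifies $W_C$ as the quantity that decides dominance at large $\lambda$.

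- Result 3 concerns one causal set with all events open. A bound uniform in size that includes closed events, or interference between causal sets, would require control of cancellations.

- The emergent space-time is flat, because momenta are transported without redshift. It is not known whether a dynamical transport law can produce curvature while retaining the concavity used here.
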